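\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}

\title[The Gallai--Milgram theorem for infinite digraphs]{The Gallai--Milgram theorem for countable digraphs and for acyclic digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Infinite digraph, path partition, independence number}
\subjclass[2020]{05C63, 05C20, 05C38, 06A07}

\begin{document}

\begin{abstract}
Gallai and Milgram proved that a finite digraph of independence number $k$ can be partitioned into at most $k$ directed paths. In 1991, Brochet and Pouzet introduced paths of arbitrary order type in order to extend this theorem to infinite graphs, and obtained such an extension for undirected graphs.

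We prove the directed statement for all countable digraphs and for acyclic digraphs of every cardinality. More generally, it holds whenever all strong components are countable.

The proof isolates a class of path partitions on which the finite exchange argument terminates, and shows that having such a partition is preserved under arbitrary linearly ordered sums.
\end{abstract}

\maketitle

\section{Introduction}

A \textbf{path} in a digraph $D$ is a non-empty set $P$ of vertices with a linear order such that any two vertices $x<y$ of $P$ are joined by a finite directed path $x=v_0<v_1<\dots<v_n=y$ inside $P$. Equivalently, $P$ is the vertex set of a subgraph whose transitive closure is a linear order. Finite paths are directed paths in the usual sense, and paths of order type $\omega$ are directed rays. But any order type can occur: in the digraph of a partial order, the paths are precisely the chains.

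The \textbf{independence number} $\alpha(D)$ is the supremum of the sizes of the vertex sets that span no edge. The Gallai--Milgram theorem \cite{GM} says that the vertex set of a finite digraph $D$ can be partitioned into at most $\alpha(D)$ paths. It generalises both R\'edei's theorem on Hamilton paths in tournaments \cite{Redei} and Dilworth's theorem on chain partitions \cite{Dilworth}. These two special cases hold for infinite digraphs as well. In a tournament, any maximal acyclic set of edges defines a spanning path, and Dilworth proved his theorem for all partial orders of finite width.

The above notion of a path is due to Brochet and Pouzet, who used it to study infinite versions of the Gallai--Milgram theorem. For undirected graphs, whose edges may be used in both directions, they proved the following.

\begin{thm}[{\cite{BP}}]
\label{thm_BP}
An undirected graph with no independent set of size $k+1$ can be partitioned into at most $k$ paths.
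\end{thm}

This leaves the question whether the Gallai--Milgram theorem itself, which is about digraphs, extends in the same way. To our knowledge, this has remained open even for countable acyclic digraphs. A different approach uses topological paths through the ends and limit edges of B\"urger and Melcher \cite{BM1}. In that setting, Melcher \cite{Melcher} extended R\'edei's theorem to countable tournaments.

Brochet and Pouzet obtain Theorem~\ref{thm_BP} from a compactness theorem: an undirected graph with no infinite independent set is covered by $k$ disjoint paths as soon as each of its finite vertex sets is. For digraphs this is false. Take vertices $a_n,b_n$ ($n\in\NN$) and $t_1,t_2$, with edges $a_ma_n$ and $b_mb_n$ for $m<n$, and edges $a_nb_n$, $b_nt_1$ and $b_nt_2$ for all $n$. This digraph has independence number~$3$. Each finite vertex set is covered by the disjoint paths $a_0\dots a_nb_nt_1$ and $b_0\dots b_{n-1}t_2$ for some $n$. However, a path containing infinitely many $a_n$ contains no $b_n$, and hence neither $t_1$ nor $t_2$. So three paths are needed to cover all vertices.

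Our main result answers the question for all countable digraphs and for all acyclic digraphs.

\begin{thm}
\label{thm_main}
Let $D$ be a digraph of finite independence number all of whose strong components are countable. Then $V(D)$ can be partitioned into at most $\alpha(D)$ paths. Moreover, the partition can be chosen so that some independent set meets each of its paths.
\end{thm}

The acyclic case includes the infinite form of Dilworth's theorem. It also strengthens Theorem~\ref{thm_BP}: orienting an undirected graph along any prescribed linear order of its vertices, we obtain $k$ paths that increase in this order. We do not settle the question for digraphs with an uncountable strong component.

The usual proof of the finite theorem, as presented in \cite[\S2.5]{Diestel}, shortens the paths of a partition one vertex at a time until one of them disappears or their last vertices are independent. For infinite paths this process need not terminate, and it may get stuck without producing an independent set. We call a partition \emph{fine} if both problems can always be avoided, and construct fine partitions. For linearly ordered sums of digraphs, a condensation argument going back to Hausdorff \cite{Hausdorff} reduces this task to well-ordered sums and dense sums. For countable digraphs, we then examine the strong components left after deleting finitely many vertices, as one does in the theory of ends of digraphs \cite{BM1}.

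\subsection{Organisation of this paper}

Section~\ref{sec_fine} introduces fine families of paths and carries out the exchange argument for them. Section~\ref{sec_wo} deals with well-ordered sums, and Section~\ref{sec_sum} with arbitrary sums, which completes the acyclic case. In Section~\ref{sec_countable} we find fine partitions of countable digraphs and deduce Theorem~\ref{thm_main}.

\section{Fine families of paths}
\label{sec_fine}

Throughout, $D$ is a digraph without loops such that $k=\alpha(D)$ is finite. Pairs of opposite edges are allowed, and vertex sets are identified with the subdigraphs they induce. Reversing all edges and all linear orders turns each definition or statement into its \textbf{dual}.

\subsection{Background on paths}

A \textbf{segment} of a path $P$ is a non-empty convex subset of $P$. It is again a path. For $v\in P$, we write $Pv=\{u\in P: u\le v\}$ and $vP=\{u\in P:u\ge v\}$.

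For disjoint paths $P$ and $Q$ we write $P\to Q$ if every final segment of $P$ sends an edge to every initial segment of $Q$. This holds if and only if the concatenation $PQ$ is a path. The relation is unaffected if we replace $P$ by a final segment or $Q$ by an initial segment. The concatenation of disjoint paths $P_0\to P_1\to\cdots$ is a path, too. Let
\[
\Out(P)=\{v\notin P: P\to\{v\}\}\quad\text{and}\quad \In(P)=\{v\notin P:\{v\}\to P\}.
\]

A \textbf{system} is a finite set of disjoint paths, and a \textbf{transversal} of it consists of one vertex from each member. A path is \textbf{built from} a family $\cP$ of paths if it is a concatenation of finitely many segments of members of $\cP$.

Let $L$ be a linear order. A vertex set $U$ is the \textbf{sum} of the sets $B_x$ ($x\in L$) if it is their disjoint union and there is no edge from $B_y$ to $B_x$ for $x<y$. Every path in $U$ then visits the summands in their order. Every digraph is the sum of its strong components, ordered by a linear extension of reachability.

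\subsection{Resolving a system}

Let $P$ and $Q$ be distinct members of a system, and let $Q'$ be a final segment of $Q$ with $P\to Q'$. Deleting $Q'$ from $Q$ is a \textbf{top step}. If $Q'=Q$, the step \textbf{exhausts} $Q$, and no further steps are made. For example, if $\Out(P)$ meets $Q$, we may delete the smallest final segment of $Q$ that includes $\Out(P)\cap Q$. We call this \textbf{clearing} $Q$ of $\Out(P)$.

A system is \textbf{top-independent} if any choice of final segments, one of each member, has an independent transversal. It is \textbf{top-resolvable} if some finite, possibly empty, sequence of top steps exhausts a member or leads to a top-independent system. When proving that a system is top-resolvable, we may thus assume that none of our steps exhausts one of its members.

Dually, a \textbf{bottom step} deletes an initial segment $Q'$ of $Q$ with $Q'\to P$, and we define \textbf{bottom-independent} and \textbf{bottom-resolvable} accordingly.

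A family of disjoint paths is \textbf{fine} if every system of segments of its members is both top-resolvable and bottom-resolvable. Here several segments may come from the same path. A vertex set is \textbf{good} if it can be partitioned into a fine system, and \textbf{bad} otherwise. Any family of one-vertex paths is fine, so finite sets are good.

We shall often replace the members of a system by final segments. Top steps for the smaller system are also top steps for the original one, and if they make the former top-independent, they do the same for the latter.

\begin{lemma}
\label{lem_built}
If $\cP$ is fine, then so is every family of disjoint paths built from $\cP$.
\end{lemma}

\begin{proof}
Consider a system of segments of such paths, and split each member into finitely many pieces that are segments of members of $\cP$. The last pieces form a top-resolvable system. So we can make our system top-independent or reduce the total number of pieces. By induction it is top-resolvable. The other half is dual.
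\end{proof}

The next lemma is the exchange argument from the finite theorem.

\begin{lemma}
\label{lem_exchange}
The union of a fine system $\cP$ can be partitioned into a system of paths built from $\cP$ that has an independent transversal.
\end{lemma}

\begin{proof}
Suppose that some sequence of top steps exhausts a member of a system $\{P_1,\dots,P_n\}$. We claim that, for some $h\le n$, its union can be partitioned into paths $R_i$ ($i\ne h$) built from this system, where $R_i$ and $P_i$ have a common final segment.

We use induction on the number of steps. Let the first step delete $Q$ from $P_j$, where $P_i\to Q$. If $Q=P_j$, let $h=i$ and $R_j=P_iP_j$, and keep the other paths. Otherwise, the induction hypothesis for the shortened system yields an index $h'$ and paths $R'_l$ ($l\neq h'$). If $h'\ne j$, append $Q$ to $R'_j$ and let $h=h'$. If $h'=j$, append $Q$ to $R_i'$, call the result $R_j$, and let $h=i$. This proves the claim.

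Now partition $\bigcup\cP$ into as few paths built from $\cP$ as possible. This system is top-resolvable by Lemma~\ref{lem_built}, and by the claim no member can be exhausted. Hence it has an independent transversal.
\end{proof}

So to prove Theorem~\ref{thm_main}, it suffices to show that $V(D)$ is good.

\subsection{Combining fine families}

\begin{lemma}
\label{lem_indep}
Let $\cX$ and $\cY$ be top-independent systems on disjoint vertex sets. Then $\cX\cup\cY$ is top-independent, provided that for all $X\in\cX$ and $Y\in\cY$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Out(X)\cap Y=\varnothing$;
\item if $X$ has a last vertex, then this vertex is not in $\Out(Y)$;
\item some final segment of $Y$ has only finitely many out-neighbours in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let final segments of all members be given. By (ii) and (iii), we can shrink them so that those from $\cY$ send no edge to those from $\cX$. Choose an independent transversal $T$ of the former. By (i), we can shrink the latter further so that they send no edge to $T$. Add an independent transversal of them to $T$.
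\end{proof}

\begin{lemma}
\label{lem_union}
Let $\cP$ and $\cQ$ be fine families with disjoint unions $A$ and $B$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item for $v\in P\in\cP$, only finitely many vertices of $Pv$ have an in-neighbour in $B$, and
\item for $v\in Q\in\cQ$, the segment $vQ$ has only finitely many out-neighbours in $A$.
\end{enumerate}
Then $\cP\cup\cQ$ is fine. In particular, this holds if $B$ has only finitely many out-neighbours in $A$.
\end{lemma}

\begin{proof}
Let $\cX$ and $\cY$ be systems of segments from $\cP$ and from $\cQ$, respectively.

For top-resolvability we proceed in rounds. In each round we make $\cX$ top-independent, clear every $Y\in\cY$ of every $\Out(X)$ with $X\in\cX$, and then make $\cY$ top-independent. Now conditions (i) and (iii) of Lemma~\ref{lem_indep} hold. If (ii) fails for some $X$, we delete the last vertex of $X$ and begin a new round. By (a), this happens only finitely often for each $X$. So eventually Lemma~\ref{lem_indep} applies.

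For bottom-resolvability, a round consists of making $\cY$ bottom-independent, clearing every $X\in\cX$ of every $\In(Y)$ with $Y\in\cY$, and making $\cX$ bottom-independent. If now some $X$ has a first vertex with an in-neighbour in some $Y$, we clear $Y$ of $\In(X)$ and begin a new round. Once this has happened to $Y$, it has only finitely many out-neighbours in $A$ by (b), and it loses one of them on each further occasion. So there is a last round. After it, by (a), every $X$ has an initial segment that receives no edge from $\bigcup\cY$. The dual of Lemma~\ref{lem_indep}, with the roles of $\cX$ and $\cY$ exchanged, completes the proof.
\end{proof}

\begin{cor}
\label{cor_good}
Let $U$ be good and let $F$ be a finite set of vertices.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The sets $U\cup F$ and $U\setminus F$, and all strong components of $U\setminus F$, are good.
\item If $U$ is written as a sum, then the union of any convex set of summands is good.
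\end{enumerate}
Moreover, every sum of finitely many good sets is good.
\end{cor}

\begin{proof}
For $U\cup F$ and for finite sums use Lemma~\ref{lem_union}. Each of the other sets meets every path in $U$ in a finite union of segments.
\end{proof}

\section{Well-ordered sums}
\label{sec_wo}

In this section we show that goodness passes through the limit stages of a well-ordered sum. For sums of length $\omega$ we allow some edges in the wrong direction, as this will be needed in Section~\ref{sec_countable}.

\subsection{Filtrations}

A \textbf{filtration} of $U$ is an increasing chain of sets $U_\gamma$, indexed by a limit ordinal and with union $U$, such that each $U\setminus U_\gamma$ has only finitely many out-neighbours in $U_\gamma$. A set is \textbf{bounded} if it is included in some $U_\gamma$. A path $P\subseteq U$ is \textbf{long} if all its segments $Pv$ are bounded and each $U_\gamma$ is avoided by some final segment of $P$. The final segments of a long path are long, and all its other segments are bounded.

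\begin{lemma}
\label{lem_limit}
Given a filtration, let $\cP$ be a system of bounded and long paths. Suppose that every system of segments from $\cP$ is bottom-resolvable, and that every system of bounded segments from $\cP$ is top-resolvable. Then $\cP$ is fine.
\end{lemma}

\begin{proof}
Consider a system $\cX\cup\cY$ of segments, with those in $\cX$ bounded and those in $\cY$ long. We show by induction on $|\cY|$ that it is top-resolvable. A top step that shortens a long segment exhausts it or makes it bounded, so we may assume that no such step ever becomes available.

Clear the members of $\cX$ of all sets $\Out(Y)$ with $Y\in\cY$, and then make $\cX$ top-independent. Conditions (i)--(iii) of Lemma~\ref{lem_indep} now hold, and it remains to check that $\cY$ is top-independent. Let final segments of its members be given. They form a bottom-resolvable system. If bottom steps could exhaust one of them, we would have $Y\to Y'$ for final segments $Y,Y'$ of two distinct members of $\cY$, and a top step could delete $Y'$. So they can be made bottom-independent, and hence have an independent transversal.
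\end{proof}

\subsection{Sums of length $\omega$}

For the next two lemmas, let $U$ be the disjoint union of sets $B_n$ ($n\in\NN$) such that the sets $U_n=B_0\cup\dots\cup B_n$ form a filtration. Let $\cP_n$ be a fine system partitioning $B_n$. By Lemma~\ref{lem_union}, the family $\cP_*=\bigcup_n\cP_n$ is fine.

Call a path \textbf{admissible} if it is the concatenation of a sequence, of length at most $\omega$, of segments from $\cP_*$, only finitely many of which lie in any one $B_n$. An admissible path is bounded or long, and its bounded segments are built from $\cP_*$.

\begin{lemma}
\label{lem_omega}
If $U$ can be partitioned into a system of admissible paths, then it can be partitioned into a fine system of admissible paths.
\end{lemma}

\begin{proof}
Choose such a system $\cP$ with as few long members as possible. Systems of bounded segments from $\cP$ are fine by Lemma~\ref{lem_built}. So by Lemma~\ref{lem_limit}, it suffices to show that every system $\{X_1,\dots,X_s\}$ of segments from $\cP$ is bottom-resolvable. Suppose not. We shall make infinitely many bottom steps, writing $X_i$ for whatever is currently left of the $i$th segment.

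In round $n$, replace each long $X_i$ temporarily by an initial segment $X_iv$ with $v\notin U_n$, and apply bottom steps that resolve the resulting system of bounded segments. By our assumption, these steps neither lead to a bottom-independent system nor exhaust a bounded $X_i$. So they delete all of $X_iv$ for some long $X_i$. Let $S$ be the set of those $i$ for which $X_i$ is long and each of its vertices is deleted in some round. Then $S\ne\varnothing$.

We claim that only finitely many steps delete a segment $Q$ from some $X_j$ with $j\in S$ on account of a relation $Q\to X_i$ with $i\notin S$. There is an $N$ such that, at all times, every $X_i$ with $i\notin S$ has an initial segment in $U_N$. Let $H$ be the finite set of out-neighbours of $U\setminus U_N$ in $U_N$. At all sufficiently late steps of the kind considered, $Q$ avoids $U_N$. Then every initial segment of $X_i$ meets $H$, so $X_i$ has a first vertex $r\in H$, and $Q$ sends an edge to $r$. If the same triple $(i,j,r)$ occurred infinitely often, we would have $r\in\Out(X_j)$. At any of these times we could then have exhausted $X_j$, because $X_j\to X_i$. This contradiction proves the claim.

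Start after the last of these steps, and consider only the segments $X_i$ with $i\in S$ and the steps that shorten them. Say that step $t\ge1$ deletes $Q_t$ from $X_{j(t)}$, where $Q_t\to X_{i(t)}$. Let $f_t\colon S\to S$ map $j(t)$ to $i(t)$ and fix all other indices. By K\H{o}nig's infinity lemma there are $h_0,h_1,\ldots\in S$ with $h_{t-1}=f_t(h_t)$ for all $t\geq 1$. Note that $h_{t-1}\ne j(t)$.

We now distribute the $Q_t$ over $|S|-1$ growing paths, which are initially empty. After step $t$ they are labelled $R_i$ ($i\in S\setminus\{h_t\}$), and each non-empty $R_i$ satisfies $R_i\to X_i$. At step $t$, append $Q_t$ to $R_{j(t)}$. If $h_t=h_{t-1}$, keep all labels. Otherwise $h_t=j(t)$ and $h_{t-1}=i(t)$, and we relabel the extended path as $R_{i(t)}$. In both cases our requirement is maintained.

In the limit we obtain at most $|S|-1$ paths partitioning $\bigcup_tQ_t$. They are admissible, since each $Q_t$ is built from $\cP_*$ and only finitely many $Q_t$ meet any given $U_n$. But $\bigcup_t Q_t$ is the union of final segments of $|S|$ long members of $\cP$, whose remaining parts are bounded. This contradicts the choice of $\cP$.
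\end{proof}

\begin{lemma}
\label{lem_omegasum}
If $U$ is the sum of the sets $B_n$, then $U$ can be partitioned into a fine system of admissible paths.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem_omega}, we only need a partition into finitely many admissible paths. So we may discard finitely many summands and assume that $U$ and all the sets $U\setminus U_n$ have the same independence number $m$. Group the summands into consecutive finite unions $G_0,G_1,\dots$ such that $G_n$ includes an independent set $I_n$ of size $m$.

For $n\ge1$, the set $I_{n-1}\cup(G_n\setminus I_n)\cup I_{n+1}$ is the union of a system of segments from $\cP_*$. By Lemma~\ref{lem_exchange}, it can be partitioned into at most $m$ paths built from $\cP_*$. Within this set, the vertices of $I_{n-1}$ have no in-neighbours and those of $I_{n+1}$ have no out-neighbours. So there are exactly $m$ paths, each starting in $I_{n-1}$ and ending in $I_{n+1}$. Glue the paths for odd $n$ together at their common vertices, and do the same for even $n$. This gives $2m$ disjoint admissible paths. They cover everything except $G_0\setminus I_0$, which is a finite union of segments from $\cP_*$.
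\end{proof}

\subsection{Sums of regular length}

\begin{lemma}
\label{lem_kappa}
Let $\kappa$ be an infinite regular cardinal, and let $U$ be the sum of non-empty sets $B_\xi$ $(\xi<\kappa)$. If $\bigcup_{\xi<\gamma}B_\xi$ is good for all $\gamma<\kappa$, then $U$ is good.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor_good}, all sets $U[\beta,\gamma)=\bigcup_{\beta\le\xi<\gamma}B_\xi$ with $\gamma<\kappa$ are good, and we are free to discard any proper initial set of summands. By Lemma~\ref{lem_omegasum} we may assume that $\kappa$ is uncountable.

A \textbf{window} is a set $W=U[\beta,\gamma)$ with $\beta<\gamma<\kappa$ and $\gamma$ a limit ordinal. A path in $W$ is \textbf{cofinal} if it meets $B_\xi$ for cofinally many $\xi<\gamma$. As $U$ is a sum,
\begin{equation}
\label{eq_cofinal}
\text{no cofinal path $X\subseteq W$ satisfies $X\to Y$ for a path $Y\subseteq W$.}
\end{equation}
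Hence, if $\cP$ and $\cQ$ are systems partitioning $W$ and the paths in $\cQ$ are built from $\cP$, then the cofinal members of $\cP$ and $\cQ$ correspond bijectively, with corresponding paths sharing a final segment. By Lemma~\ref{lem_exchange}, a fine system partitioning $W$ therefore has at most $k$ cofinal members.

Let $q$ be the largest number of cofinal members that occurs for fine systems partitioning windows with arbitrarily large $\beta$. Discarding an initial set of summands, we may assume that no larger number occurs at all. Call $(W,\cP)$ \textbf{full} if $\cP$ is a fine system that partitions the window $W$ and has $q$ cofinal members. There is a full pair starting at any given $\beta$: take one that starts later, and add the missing summands using Lemma~\ref{lem_union}.

\begin{claim}
After discarding a further initial set of summands, the following holds. If $(W,\cP)$ and $(W',\cP')$ are full and $W'$ starts where $W$ ends, then $W'$ can be partitioned into cofinal paths $Q_1,\dots,Q_q$ built from $\cP'$ such that $P_i\to Q_i$ for all $i$, where $P_1,\dots,P_q$ are the cofinal members of $\cP$.
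\end{claim}

Otherwise there are counterexamples $(W_n,\cP_n),(W_n',\cP_n')$ for $n\in\NN$, each lying after the previous one. Together with the good sets between them, they form a sum of length $\omega$, whose union is a window. Apply Lemma~\ref{lem_omegasum} to this sum, using the given systems on $W_n$ and $W'_n$. The resulting fine system has at most $q$ long paths, and for large $n$ these cover $W_n\cup W_n'$. Their intersections with $W_n$ are built from $\cP_n$. So there are exactly $q$ of them, and they share final segments with the cofinal members of $\cP_n$. Likewise, their intersections with $W_n'$ are $q$ cofinal paths built from $\cP'_n$. These paths show that the $n$th counterexample is not one, which proves the claim.

We now construct full pairs $(W_\eta,\cP_\eta)$ for $\eta<\kappa$, where the $W_\eta$ form a continuous, strictly increasing chain of windows starting at the first summand. Choose $(W_0,\cP_0)$ arbitrarily. Its non-cofinal paths will never change. At a successor step, choose a full pair starting where $W_\eta$ ends, and extend the $q$ cofinal paths as in the claim. The new system is fine by Lemmas~\ref{lem_union} and~\ref{lem_built}.

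At a limit $\eta\le\kappa$, take the unions of the $q$ growing paths. These are long for the filtration $(W_\zeta:\zeta<\eta)$, and systems of bounded segments from $\cP_\eta$ are fine by induction. Given any system of segments from $\cP_\eta$, choose $\zeta<\eta$ such that $W_\zeta$ includes its bounded members and meets its long members. The intersections of its members with $W_\zeta$ form a bottom-resolvable system. Those coming from long members are cofinal in $W_\zeta$, so by \eqref{eq_cofinal} bottom steps cannot exhaust them. Hence the given system is bottom-resolvable, and $\cP_\eta$ is fine by Lemma~\ref{lem_limit}. For $\eta=\kappa$ this proves the lemma.
\end{proof}

\section{The sum lemma}
\label{sec_sum}

This section is devoted to the following result. Together with Lemma~\ref{lem_exchange}, it already gives Theorem~\ref{thm_main} for acyclic digraphs.

\begin{lemma}[Sum lemma]
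\label{lem_sum}
Every sum of good sets is good.
\end{lemma}

What remains to be understood are densely ordered sums. We treat these first, in a form that we can use again in Section~\ref{sec_countable}.

\subsection{Shuffles}

Suppose that a vertex set is partitioned into at least two non-empty \textbf{blocks}, and that the blocks carry a dense linear order. They need not form a sum. An \textbf{interval} is the union of all blocks strictly between two distinct blocks. A \textbf{shuffle} of an interval $J$ is a system partitioning $J$ such that
\begin{enumerate}[label=(S\arabic*)]
\item its paths visit the blocks in their order, and their non-empty intersections with any one block form a fine system;
\item every subinterval of $J$ includes an independent transversal of the system.
\end{enumerate}
We refer to the paths of a shuffle as its \textbf{colours}. By (S2), each colour occurs in each subinterval.

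\begin{lemma}
\label{lem_cut}
Let $\cX$ be a non-empty system of segments from a shuffle of $J$. Then there is a non-empty union $K$ of an initial set of blocks of $J$, with no last block, such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item each $X\in\cX$ that meets $K$ contains all vertices of its colour in all sufficiently late blocks of $K$;
\item the non-empty sets $X\cap K$ with $X\in\cX$ form a top-independent system;
\item some member of $\cX$ is included in $K$, or there is a first block $B$ after $K$ and some member of $\cX$ is included in $K\cup B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $X\in\cX$ consider the smallest initial set of blocks that covers $X$. Take the smallest of these sets, remove its last block if it has one, and let $K$ be the union of the rest. By density, $K$ is non-empty and has no last block. Now (3) is clear, and (1) holds because segments are convex. By (1), the members meeting $K$ have distinct colours, so (2) follows from (S2).
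\end{proof}

\begin{lemma}
\label{lem_shufflefine}
If the blocks form a sum, then every shuffle is fine.
\end{lemma}

\begin{proof}
By duality it suffices to show, by induction on $n$, that every system of $n$ segments is top-resolvable. Take $K$ and $B$ from Lemma~\ref{lem_cut}, with $B=\varnothing$ if some member is included in $K$. Split each member into at most three pieces: in $K$, in $B$, and after $K\cup B$. Let $\cX_1,\cX_2,\cX_3$ be the systems of last pieces of these three kinds. Then $\cX_1$ is top-independent, $\cX_2$ is fine, and $|\cX_3|<n$.

Clear the members of $\cX_2\cup\cX_3$ of $\Out(X)$ for all $X\in\cX_1$, and make $\cX_2$ top-independent. Then clear the members of $\cX_3$ of $\Out(X)$ for all $X\in\cX_2$, and make $\cX_3$ top-independent by induction. If a piece is exhausted on the way, start again with the same $K$ and $B$ and fewer pieces. Otherwise, two applications of Lemma~\ref{lem_indep} show that our system has become top-independent.
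\end{proof}

\subsection{Existence of shuffles}

\begin{lemma}
\label{lem_shuffle}
If the blocks are good and form a sum, then some interval has a shuffle.
\end{lemma}

\begin{proof}
Fix a fine system $\cP_B$ partitioning each block $B$. A \textbf{layering} of an interval $J$ is a partition $(A_1,\dots,A_r)$ of $J$ such that
\begin{enumerate}[label=(L\arabic*)]
\item each $A_j$ meets every subinterval of $J$;
\item each set $A_j\cap B$ is a finite union of segments from $\cP_B$;
\item if $i>j$, no edge between distinct blocks goes from $A_i$ to $A_j$.
\end{enumerate}
Suppose that we choose independent subsets of $A_r,A_{r-1},\dots,A_1$ in disjoint subintervals that come in this order. By (L3) their union is independent. In particular $r\le k$. Since $(J)$ is a layering of $J$, we may choose an interval $J$ and a layering of it with $r$ as large as possible.

Using Lemma~\ref{lem_exchange}, partition each $A_j\cap B$ into a system of paths built from $\cP_B$ that has an independent transversal. Call these paths \textbf{atoms of type~$j$}. The atoms in any one block form a fine system, by Lemma~\ref{lem_built}.

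Let $m_j$ be the largest size of an independent subset of $A_j$ whose vertices lie in distinct atoms. Let $n_j$ be the largest size of one whose vertices lie in distinct blocks, and call such a set of size $n_j$ a \textbf{$j$-net}. Passing to a subinterval, we may assume that all these maxima are attained in every subinterval of $J$. Each block includes at most $m_j$ atoms of type $j$. By the maximality of $n_j$, a vertex of $A_j$ has an out-neighbour in every $j$-net that lies after its block, and an in-neighbour in every $j$-net that lies before its block.

Let $x,y\in A_j$, where the block of $x$ precedes that of $y$. A \textbf{link} from $x$ to $y$ is a finite directed $x$--$y$ path in $A_j$ whose inner vertices lie in blocks strictly between those of $x$ and $y$, and which within each block stays in one atom and increases in the order of that atom.

\begin{claim}
There is a link from $x$ to $y$ whose inner vertices avoid any given finite set of blocks.
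\end{claim}

Choose an interval $J'$ between $x$ and $y$ that avoids these blocks. Let $R$ be the set of vertices in $A_j\cap J'$ that can be reached from $x$ by a finite directed path whose other vertices lie in $A_j\cap J'$, and which within each block stays in one atom and increases. Then $R$ contains all out-neighbours of $x$ in $A_j\cap J'$. If the claim fails, it contains no in-neighbour of $y$. As every subinterval includes a $j$-net, both $R$ and $A_j\setminus R$ then meet every subinterval of $J'$. Each non-empty intersection of $R$ with an atom is a final segment of that atom, and no edge between distinct blocks of $J'$ goes from $R$ to $A_j\setminus R$. So restricting our layering to $J'$ and replacing $A_j$ by $A_j\setminus R$ and $R$, in this order, gives a layering with $r+1$ parts. This contradiction proves the claim.

Take $m_j$ colours of type $j$ for each $j$, and let $m=\sum_j m_j$. We shall give each atom a colour of its type, using distinct colours within each block. In any subinterval of $J$ we can colour finitely many atoms as follows, and we call the result a \textbf{gadget}. First choose an independent set whose vertices lie in distinct atoms, $m_j$ of them of type $j$ for each $j$, and give these atoms all $m$ colours. Then for each colour $c$, say of type $j$, choose two $j$-nets $N_c$ and $N_c'$, the first before the second, and a link from each vertex of $N_c$ to each vertex of $N_c'$. By the claim, we can use new blocks for each net and for the inner vertices of each link. Give colour $c$ to all atoms that these links meet.

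By transfinite recursion, as long as some subinterval of $J$ includes no block used so far, we place a gadget in such a subinterval. At the end, every subinterval $J'$ includes an entire gadget. Indeed, infinitely many gadgets use blocks of $J'$. Let $B_1,B_2\subseteq J'$ be blocks used by the first and the second of them. Some further gadget uses a block between $B_1$ and $B_2$. It was placed in an interval avoiding both, so it lies between them.

Extend the colouring to all atoms in $J$, respecting types and using distinct colours within each block. Order each colour class by the order of the blocks and, within a block, by the order of its atom. Let $x<y$ have colour $c$ and lie in distinct blocks, and take a gadget between them. Then $x$ has an out-neighbour in its net $N_c$, and $y$ has an in-neighbour in $N'_c$. The link between these two vertices completes an increasing directed $x$--$y$ path of colour $c$. So the colour classes are paths, and they satisfy (S1) and (S2).
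\end{proof}

\subsection{Proof of the sum lemma}

\begin{proof}[Proof of Lemma~\ref{lem_sum}]
Let $U$ be the sum of non-empty good sets $B_x$ ($x\in L$). For $x\le y$, call $x$ and $y$ equivalent if $\bigcup_{x\le z\le y}B_z$ is good. By Corollary~\ref{cor_good}, this defines an equivalence relation with convex classes.

The union of the summands in a class $E$ is good. To see this, pick $x\in E$. If $E$ has a last element, then the union over $\{z\in E:z\ge x\}$ is good by definition. Otherwise, cut this set along a cofinal sequence of regular length and apply Lemma~\ref{lem_kappa}. The union over $\{z\in E:z<x\}$ is good by the dual argument.

Suppose that there are at least two classes. No two of them are consecutive, since a sum of two good sets is good. So their unions are good blocks that form a densely ordered sum. By Lemmas~\ref{lem_shuffle} and~\ref{lem_shufflefine}, some interval is good. Then the indices of all summands in this interval are equivalent, a contradiction. Hence there is at most one class, and $U$ is good.
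\end{proof}

\section{Countable digraphs}
\label{sec_countable}

\begin{thm}
\label{thm_countable}
Every countable set of vertices of $D$ is good.
\end{thm}

Suppose for a contradiction that $U$ is countable and bad. A \textbf{region} is a strong component of $U\setminus F$ for some finite set $F$. The strong components left after deleting finitely many vertices from a region are again regions. Corollary~\ref{cor_good} and the sum lemma give the following.
\begin{enumerate}[label=(R\arabic*)]
\item If $C\subseteq U$ is bad and $F$ is finite, then $C\setminus F$ has a bad strong component.
\item Every subset of $U$ that includes a bad region is bad.
\end{enumerate}
In particular, bad regions exist. We first show that every bad region splits. We then use this to find a good subset of $U$ that includes a bad region, contrary to (R2).

\subsection{Splitting bad regions}

The ray in the following proof is found by a depth-first search, much as in the construction of normal arborescences \cite{BM3}.

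\begin{lemma}
\label{lem_split}
For every bad region $C$ there is a finite set $F$ such that $C\setminus F$ has at least two bad strong components.
\end{lemma}

\begin{proof}
Otherwise $C\setminus F$ has a unique bad strong component $C(F)$ for every finite $F$. By (R2), $F\subseteq F'$ implies $C(F')\subseteq C(F)$. Let $C=\{y_0,y_1,\dots\}$. We construct finite directed paths $R_n\subseteq C$, each an initial segment of the next, such that $y_n\notin C(R_n)$ and the last vertex of $R_n$ can reach $C(R_n)$ by a directed path in $C$ that otherwise avoids $R_n$.

Let $R_0=y_0$. If $y_{n+1}\notin C(R_n)$, let $R_{n+1}=R_n$. Otherwise extend $R_n$ to a directed path $R'\subseteq C$ ending in $y_{n+1}$. Let $t$ be the last vertex of $R'$ that can reach $C(R')$ by a directed path in $C$ that otherwise avoids $R'$. This vertex exists and lies beyond $R_n$, because $y_{n+1}$ can reach $C(R')$ within $C(R_n)$. Put $R_{n+1}=R't$. Then $C(R')\subseteq C(R_{n+1})$, so $t$ can reach $C(R_{n+1})$ as required. Also $y_{n+1}\notin C(R_{n+1})$, since a directed path from $y_{n+1}$ to $C(R')$ within $C(R_{n+1})$ would contradict the choice of $t$.

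Let $R=\bigcup_nR_n$, let $C_0=C$, and let $C_{n+1}=C(R_n)$. Then $\bigcap_nC_n=\varnothing$. If $R$ avoided some $C_n$, the sequence of these regions would be constant from $C_n$ on. So $R$ is a ray that meets every $C_n$ infinitely often. As $C_{n+1}$ is a strong component of $C\setminus R_n$, it follows that $R\setminus C_{n+1}$ is finite.

Split $C_n\setminus(C_{n+1}\cup R)$ into the set $L_n$ of its vertices that can reach $C_{n+1}$ within $C_n\setminus R_n$, and the set $M_n$ of its other vertices. Both sets arise from a union of good strong components of $C\setminus R_n$ by deleting finitely many vertices, so both are good. There is no edge from $C_{n+1}\cup M_n$ to $L_n$, and none from $M_n$ to $C_{n+1}$.

Let $A=R\cup\bigcup_nL_n$. All out-neighbours of $C_{n+1}\cup M_n$ in $A\setminus C_{n+1}$ lie in the finite set $R\setminus C_{n+1}$. So the sets $A\setminus C_{n+1}$ form a filtration of $A$. Partition each set $A\cap(C_n\setminus C_{n+1})$ into a fine system on $L_n$ and finitely many one-vertex paths; the result is fine by Lemma~\ref{lem_union}. Then $R$ is admissible, and Lemma~\ref{lem_omegasum} partitions the sum $\bigcup_nL_n$ into finitely many admissible paths. By Lemma~\ref{lem_omega}, we can partition $A$ into a fine system $\cP$ of admissible paths.

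The set $M=\bigcup_nM_n$ is the sum of the $M_n$ in reverse order. By the dual of Lemma~\ref{lem_omegasum}, it can be partitioned into a fine system $\cQ$ such that each segment $vQ$ with $v\in Q\in\cQ$ meets only finitely many $M_n$. All out-neighbours of $M_n$ in $A$ lie in $R\setminus C_{n+1}$, and bounded subsets of $A$ have finite intersection with $R$. So Lemma~\ref{lem_union} shows that $\cP\cup\cQ$ is fine. Thus $C=A\cup M$ is good, a contradiction.
\end{proof}

\subsection{Plugs}

Write $C_1\ll C_2$ if these sets are disjoint and there is no edge from $C_2$ to $C_1$. By two applications of Lemma~\ref{lem_split}, every bad region includes bad regions $C_1,C_2,C_3$ with $C_i\ll C_j$ for $i<j$.

Fix a bad region $C^*$ of least independence number. From now on, all regions considered are subsets of $C^*$. All the bad ones have the same independence number, so:
\begin{enumerate}[label=(R\arabic*),start=3]
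\item If $C$ is a bad region, then every vertex of $C^*\setminus C$ has an in-neighbour or an out-neighbour in $C$.
\end{enumerate}

A \textbf{plug} in a bad region $C$ is a finite directed path $Q\subseteq C$ together with a bad region $H\subseteq C\setminus Q$, its \textbf{home}, such that the first vertex of $Q$ sends no edge to $H$ and the last vertex of $Q$ receives no edge from $H$. A pair $(x,y)$ of vertices of $C^*\setminus C$ \textbf{flanks} $C$ if there is no edge from $C$ to $x$ and none from $y$ to $C$. A plug \textbf{joins} $x$ to $y$ if its first vertex is an out-neighbour of $x$ and its last vertex is an in-neighbour of $y$.

\begin{lemma}
\label{lem_plug}
Let $C$ be a bad region.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Every vertex $v\in C$ lies on a plug in $C$.
\item If $(x,y)$ flanks $C$, then some plug in $C$ joins $x$ to $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
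In each case we choose bad regions $C_1,C_2,C_3$ as above and a path $Q$. Its home will be a bad strong component of $C_2\setminus Q$, which exists by (R1).

For (1), suppose first that some bad region $C'\subseteq C$ contains no out-neighbour of $v$. Choose the $C_i$ inside $C'$, and let $Q$ be a directed path in $C$ from $v$ to $C_1$. If there is no such $C'$, choose the $C_i$ inside $C$ and take a directed path $Q'\subseteq C$ from $C_3$ to $v$. By (R1), $v$ has an out-neighbour in $C_1\setminus Q'$. Append it to $Q'$ to obtain $Q$.

For (2), choose the $C_i$ inside $C$. By (R3), $x$ has an out-neighbour $a\in C_3$ and $y$ has an in-neighbour $b\in C_1$. Let $Q$ be a directed $a$--$b$ path in $C$.
\end{proof}

\subsection{The decomposition into blocks}

Let $C^*=\{v_0,v_1,\dots\}$, and list all pairs of its vertices as $(x_n,y_n)$ for $n\in\NN$, each pair infinitely often. We build a tree of regions with root $C^*$ at depth $0$. Its bad regions are called \textbf{nodes}, and its good regions \textbf{leaves}.

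For each node $C$ we choose a plug $Q_C$ in $C$, using Lemma~\ref{lem_plug}. If $C$ has depth $2n$ and contains $v_n$, we require that $v_n\in Q_C$. If $C$ has depth $2n+1$ and is flanked by $(x_n,y_n)$, we require that $Q_C$ joins $x_n$ to $y_n$. The children of $C$ are the strong components of $C\setminus Q_C$, ordered so as to form a sum. Leaves have no children. From now on, `plug' means one of the $Q_C$.

No region at depth greater than $2n$ contains $v_n$, so the plugs and the leaves partition $C^*$. Moreover, every bad region $H$ includes a node. Indeed, let $H$ be a strong component of $U\setminus F$ with $F$ finite. By (R1), (R2) and induction, at every depth there is a node that includes a bad subregion of $H$. A sufficiently deep such node avoids $F$, and being strongly connected it lies in $H$. By Lemma~\ref{lem_split}, every node therefore includes two disjoint nodes.

\begin{lemma}
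\label{lem_blocks}
The set $C^*$ can be partitioned into densely ordered good blocks, such that each plug is a block, all other blocks are unions of leaves, and the following hold.
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item Every interval includes a node, and every node includes an interval.
\item If $Z$ and $Z'$ are nodes or leaves, and all blocks meeting $Z$ precede all blocks meeting $Z'$, then there is no edge from $Z'$ to $Z$.
\item Every plug $Q$ lies in an interval $I$ such that the first vertex of $Q$ sends no edge to $I\setminus Q$ and the last vertex of $Q$ receives no edge from $I\setminus Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the maximal chains of the tree lexicographically, and let $[C]$ be the convex set of those that contain the node $C$. Call an infinite maximal chain $b$ \textbf{two-sided} if every node on $b$ includes nodes $C',C''$ with $[C']<b<[C'']$. Every node lies on uncountably many two-sided chains: find four disjoint nodes inside it, pass to one of the middle two, and repeat.

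Place each leaf at the maximal chain ending in it. Place the countably many plugs at distinct two-sided chains, each plug at a chain through a node included in its home. This orders the leaves and plugs linearly. For a node $C$, let $\widehat C$ be the union of those placed in $[C]$. Then $C\subseteq\widehat C$. The set $\widehat C\setminus C$ is a union of finitely many plugs, as each of them belongs to a proper ancestor of $C$.

Call two of the leaves and plugs equivalent if no set $[C]$ lies strictly between their places. Since every node includes two disjoint nodes, this is an equivalence relation with convex classes. Let the blocks be the unions of its classes. By two-sidedness, each plug is a block. The other blocks are sums of leaves, and so they are good by the sum lemma. The order of the blocks is dense, because $Q_C$ is placed in $[C]$.

An interval includes two distinct blocks, and hence some $\widehat C\supseteq C$. Conversely, $\widehat C$ includes two plugs and the interval between them. A subinterval avoiding the finitely many plugs in $\widehat C\setminus C$ lies in $C$. This proves (B1). In (B2), the sets $Z$ and $Z'$ lie in distinct children of some node, and the child including $Z$ comes first. For (B3), take a node $C$ that is included in the home of $Q$ and lies on the chain at which $Q$ is placed. By two-sidedness, $\widehat C$ includes an interval around $Q$. Shrink it to an interval $I$ around $Q$ that avoids the other plugs in $\widehat C\setminus C$. Then $I\setminus Q\subseteq C$.
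\end{proof}

\subsection{A fine shuffle}

\begin{lemma}
\label{lem_generic}
Some interval $J$ has a shuffle with the following property.
\begin{enumerate}[label=\textup{(S\arabic*)},start=3]
\item If $C\subseteq J$ is a node and $v\in J\setminus C$, then for each colour, $v$ has an in-neighbour or an out-neighbour of that colour in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition each block into a fine system with an independent transversal, and call its paths atoms. For a plug we take the plug itself as the only atom, and for the other blocks we use Lemmas~\ref{lem_exchange} and~\ref{lem_built}. Choose $J$ so that the largest size $m$ of an independent set with vertices in distinct atoms is the same in $J$ and in all its subintervals. Each block of $J$ has at most $m$ atoms.

We colour the atoms in $J$ with $m$ colours, using distinct colours within each block, so that the colour classes satisfy (S2), (S3) and the following condition.
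\begin{enumerate}[label=(S\arabic*),start=4]
\item If $(x,y)$ flanks a node $C\subseteq J$, then for each colour some plug of that colour inside $C$ joins $x$ to $y$.
\end{enumerate}
These conditions consist of countably many requirements. Each can be met by colouring finitely many new blocks, provided that only finitely many blocks have been coloured so far. For (S2) this follows from the choice of $J$. For (S3) and (S4), use (B1) to find a node $C'\subseteq C$ that avoids all coloured blocks. For (S3), apply (R3) to $C'$. For (S4), use the plug of a node inside $C'$ at a depth $2n+1$ with $(x_n,y_n)=(x,y)$. So in $\omega$ steps we can meet all requirements and colour all blocks of $J$.

Order each colour class by the order of the blocks and of its atoms. It remains to show that it is a path. Let $x<y$ have the same colour and lie in distinct blocks. If $x$ lies in a plug, we may assume that it is its last vertex; if $y$ does, that it is its first vertex. By (B1)--(B3) there are nodes $C_1$ and $C_2$, lying in this order in disjoint intervals between $x$ and $y$, with no edge from $C_1$ to $x$ and none from $y$ to $C_2$. By (S3), $x$ has an out-neighbour $z\in C_1$ of its own colour. By (B2), the pair $(z,y)$ flanks $C_2$. Now (S4) completes an increasing directed $x$--$y$ path in this colour.
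\end{proof}

\begin{lemma}
\label{lem_genericfine}
The shuffle in Lemma~\ref{lem_generic} is fine.
\end{lemma}

\begin{proof}
Properties (B1)--(B3) and (S1)--(S3) are self-dual. So it suffices to show, by induction on $n$, that every system $\cX$ of $n$ segments is top-resolvable.

First suppose that some $X\in\cX$ is finite. Clear the other members of $\Out(X)$, and make them top-independent by induction. If the last vertex of $X$ lies in $\Out(Y)$ for another member $Y$, delete it and repeat. Otherwise Lemma~\ref{lem_indep} applies. Thus
\begin{equation}
\label{eq_finite}
\text{every system of $n$ segments with a finite member is top-resolvable.}
\end{equation}

Next, let $X$ and $Y$ be segments such that all blocks meeting $X$ precede all blocks meeting $Y$. By the first or last block of a segment we mean the first or last block that it meets, if there is one. We claim that $X\to Y$ in each of the following cases.
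\begin{enumerate}[label=(\alph*)]
\item $X$ has no last block, and $Y$ does not begin in a plug.
\item $X$ has no last block, and $Y$ begins with the first vertex of a plug which is the first block after all those meeting $X$.
\item $Y$ has no first block, and $X$ does not end in a plug.
\end{enumerate}
In (a) and (b), any given final segment of $X$ contains all vertices of its colour in some node $C$ lying before $Y$. In (b), we may choose $C$ inside the interval given by (B3). Every initial segment of $Y$ then contains a vertex $v$ that sends no edge to $C$. In (b) this is its first vertex. In (a) it is a vertex in a leaf or node lying after $C$, by (B2). By (S3), $v$ has an in-neighbour in the given final segment of $X$. Case (c) is dual to (a), so the claim holds.

Now take $K$ from Lemma~\ref{lem_cut}. We first reduce to the case that some member of $\cX$ is included in $K$. If there is none, then some $X_1\in\cX$ is included in $K\cup B$, where $B$ is the first block after $K$. We show that the system of the sets $X\setminus K$ is top-resolvable. If $B$ is a plug, this follows from \eqref{eq_finite}. Otherwise, consider the part after $B$ of each other member. By (c), applied to $X_1$, we can delete all of this part that lies after its first block, or all of it if it has no first block. The latter is the case if the member meets $B$. Each set $X\setminus K$ is now exhausted or lies in a single block. By (B2) and Lemma~\ref{lem_union}, and since plugs are finite, the atoms of finitely many blocks form a fine system. So the system of the sets $X\setminus K$ is indeed top-resolvable. Resolving it either resolves $\cX$ or leaves a member that is included in $K$, and it deletes no vertex of $K$.

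So let $X_1\subseteq K$. By Lemma~\ref{lem_cut}(1), $X_1$ meets arbitrarily late blocks of $K$, and so it has no last block. If some member of $\cX$ avoids $K$ and begins in a plug, then by (a) we can delete everything after this plug from it, and \eqref{eq_finite} applies. Otherwise we have $X_1\to X\setminus K$ whenever $X\in\cX$ and $X\not\subseteq K$. This follows from (a), unless $X\setminus K$ begins in a plug. In that case $X$ meets $K$, so the plug is the first block after $K$ and $X$ contains its first vertex, and (b) applies. We may therefore delete all the sets $X\setminus K$. This exhausts a member or, by Lemma~\ref{lem_cut}(2), leaves a top-independent system.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm_countable}]
By Lemmas~\ref{lem_generic} and~\ref{lem_genericfine}, some interval $J\subseteq U$ is good. By (B1) it includes a node, which is a bad region. This contradicts (R2).
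\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The strong components of $D$ are good by Theorem~\ref{thm_countable}. Their sum $V(D)$ is good by Lemma~\ref{lem_sum}. By Lemma~\ref{lem_exchange}, it can be partitioned into a system of paths with an independent transversal, and such a system has at most $\alpha(D)$ members.
\end{proof}

\end{document}
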